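# Rotating and traveling waves far from onset in the active poroelastic model of Physarum droplets

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the active poroelastic model of Radszuweit, Engel and Bär produce traveling and rotating contraction waves like those in protoplasmic droplets of *Physarum polycephalum*. We prove that the full nonlinear equations have waves of both types, with no restriction on amplitude or distance from onset. If the homogeneous state of a circular droplet is linearly unstable in the angular mode $m$, then a rotating wave with $m$-fold symmetry exists, provided the mechanochemical coupling $F$ avoids a discrete set of marginal values.

We also give the instability threshold in closed form for each wavenumber, and the exact dispersion relation of the disc with a no-slip boundary. Marginal values apart, plane traveling waves exist at every coupling above threshold, and so do rotating waves in sufficiently large droplets. A droplet of any fixed size has at least $c\sqrt F/\log F$ distinct rotating waves for large $F$. Stationary patterns do not exist. The stability of the waves is not addressed.

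## Introduction

A droplet of protoplasm taken from the slime mold *Physarum polycephalum* soon begins to contract rhythmically. Its thickness then displays traveling waves, standing waves and spirals [1]. Early theories coupled contraction to calcium kinetics [2] or added a self-generated flow to an oscillatory reaction-diffusion system [3].

Radszuweit, Engel and Bär [4] combined an active poroelastic medium [5] with the calcium oscillator of Smith and Saldana [6]. They computed plane-wave growth rates for selected parameters, found an oscillatory Turing instability, and obtained the observed patterns numerically. Related models have since been compared with experiments and extended to other rheologies and to moving droplets [7].

Some analytical results are available for neighboring models. Brauns and Marchetti [8] mapped one-dimensional active poroelastic models to a nonreciprocal Cahn–Hilliard equation and estimated wave speeds. Wave trains in a one-dimensional active elastomer were analyzed after dropping regulator diffusion [9]. Well-posedness and linear stability conditions are known for several couplings of tissue mechanics to chemistry [10]. We know of no existence proof for nonlinear waves in the model of [4].

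In reaction-diffusion systems, spirals have been constructed near a Hopf point [11] and for Ginzburg–Landau equations [12]. Global Hopf theory [13, 14] continues waves away from onset. It does not by itself give a wave at prescribed parameters, because a branch may blow up, approach a stationary pattern, or diverge in frequency.

In this paper we follow the classical strategy of excluding these alternatives by a priori bounds. Two properties of the model make this possible. The active tension saturates, which bounds the flow. The gel is a solid, so a steady tension drives no flow at all.

The methods section reduces the model to one equation for calcium. The results section treats the linear problem and then proves the main result, Theorem 3. Limitations are taken up in the discussion, and auxiliary proofs are given in the supplementary material.

## Materials and Methods

### Model: Mechanical part

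The droplet is a disc $\Omega$ of radius $R$ with polar coordinates $(r,\vartheta)$. The gel displacement $\mathbf u$, sol velocity $\mathbf v$, pressure $p$ and active tension $T$ obey [4]

$$
\begin{aligned}
0&=\eta_g\Delta\dot{\mathbf u}+\eta_g'\nabla\nabla\!\cdot\dot{\mathbf u}+G\Delta\mathbf u+K\nabla\nabla\!\cdot\mathbf u+\nabla(T-p)+\rho_s\beta\mathbf w,\\
0&=\eta_s\Delta\mathbf v+\eta_s'\nabla\nabla\!\cdot\mathbf v-\nabla p-\rho_g\beta\mathbf w,\\
0&=\nabla\cdot(\rho_g\dot{\mathbf u}+\rho_s\mathbf v),\qquad \mathbf w=\mathbf v-\dot{\mathbf u},
\end{aligned}\tag{1}
$$

with $\mathbf u=\mathbf v=0$ on $\partial\Omega$. The volume fractions satisfy $\rho_g+\rho_s=1$. The bulk viscosities $\eta_g',\eta_s'$ may vanish, and all other coefficients are positive. We write

$$M=K+G,\qquad \eta=\eta_g+\eta_g'+(\rho_g/\rho_s)(\eta_s+\eta_s').$$

On $H=H_0^1(\Omega)^2$ define the quadratic forms

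$$
\begin{aligned}
\mathfrak e(\mathbf a)&=\int_\Omega G|\nabla\mathbf a|^2+K|\nabla\!\cdot\mathbf a|^2,\\
\mathfrak d(\mathbf a)&=\min_{\mathbf v}\int_\Omega \eta_g|\nabla\mathbf a|^2+\eta_g'|\nabla\!\cdot\mathbf a|^2+\frac{\rho_s}{\rho_g}\big(\eta_s|\nabla\mathbf v|^2+\eta_s'|\nabla\!\cdot\mathbf v|^2\big)+\rho_s\beta|\mathbf v-\mathbf a|^2 .
\end{aligned}
$$

The minimum is over $\mathbf v\in H$ with $\nabla\cdot(\rho_g\mathbf a+\rho_s\mathbf v)=0$. The minimizer is a bounded linear function $S\mathbf a$. We equip $H$ with the equivalent inner product $\mathfrak d$. Then $\mathfrak e$ is represented by a bounded self-adjoint operator $E$ with a positive lower bound.

Let $B:H\to L^2$ be the divergence. Test the first equation of (1), plus $\rho_s/\rho_g$ times the second, with pairs that satisfy the constraint. The pressure drops out, and the weak form of (1) becomes

$$
\dot{\mathbf u}+E\mathbf u=-B^*T,\qquad \mathbf w=(S-1)\dot{\mathbf u},\qquad \nabla\cdot\mathbf w=-B\dot{\mathbf u}/\rho_s. \tag{2}
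$$

We also consider *plane waves*. Here all fields depend on one coordinate $x$ with period $2\pi/q$, the displacement is longitudinal with zero mean, and (2) holds with $S=-\rho_g/\rho_s$.

### Model: Chemical part

The free calcium $n$, the phosphorylated kinase fraction $\phi$ and the tension satisfy

$$
\partial_tn+\nabla\cdot(n\mathbf w)=D\Delta n+f(n,\phi),\qquad \partial_t\phi=g(n,\phi),\qquad \tau\partial_tT=F\theta(n,\phi)-T, \tag{3}
$$

with no calcium flux through $\partial\Omega$. The constant $F\ge0$ is the coupling strength $F_T$ of [4]. We allow any kinetics with the following properties.

- **(H1)** The functions $f,g,\theta$ are $C^2$ on $[0,\infty)\times[0,1]$ with bounded first derivatives, and $\theta$ is bounded. Moreover $g(n,0)\ge0\ge g(n,1)$, $\sup g_\phi<0$, $f(0,\phi)\ge0$ and $f\le C-cn$.
- **(H2)** Let $\bar\phi(n)$ be the zero of $g(n,\cdot)$ and put $\bar f(n)=f(n,\bar\phi(n))$. There is $n^*>0$ with $\bar f'(n^*)<0$ and $(n-n^*)\bar f(n)<0$ for $n\ne n^*$.
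- **(H3)** At this homogeneous steady state (HSS) put $b=-g_\phi$, $\alpha=-\theta_n$ and $z=b-\theta_\phi g_n/\alpha$. Calcium inhibits tension, $\alpha>0$, and $z\neq0$.

Throughout, $c$ and $C$ are positive constants independent of $F$.

### Summary of the model

Let $n$ be bounded and continuous on $\mathbb R\times\bar\Omega$, and let $n_+=\max(n,0)$. With input $n_+$, the equations for $\phi\in[0,1]$, $T$ and $\mathbf u$ each have exactly one solution that is bounded for all times. These determine $\mathbf w$. Let $\mathcal N[n]$ be the bounded weak solution $y$ of the no-flux problem

$$
\partial_ty-D\Delta y+y=n_++f(n_+,\phi)-\nabla\cdot(n_+\mathbf w). \tag{4}
$$

Nonnegative fixed points of $\mathcal N$ are weak solutions of the complete model. The map commutes with rotations, reflections and time shifts. The following estimates are proved in S1.

**Lemma 1.** *With the Hölder norm taken in space and time,*

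$$\|\mathcal N[n]\|_\infty\le C(1+F)\big(1+\sup_t\|n(t)\|_{L^8}\big),\tag{5}$$

$$\|\mathcal N[n]-\mathcal N[n']\|_{C^{1/10}}\le C(1+F)(1+\|n\|_\infty)\|n-n'\|_\infty .\tag{6}$$

*Moreover $\mathcal N[n^*+\nu]=n^*+\mathcal N'\nu+O(\|\nu\|_\infty^2)$ with $\mathcal N'$ linear, and $\mathcal N$ preserves bounded, locally uniform convergence.*

A *rotating wave* is a solution $n=n^*+\nu(r,\vartheta+\omega t)\ge0$ with $\omega\ne0$ and $\nu$ not radial. All other fields then rotate with it. Its *order* is the largest $k$ for which $\nu$ is invariant under rotation by $2\pi/k$.

### Parameters

With $\gamma_i=K_in/(1+K_in)$, the Smith–Saldana kinetics are

$$
g=k_Q^0\gamma_\star^4(1-\phi)-k_E\phi,\qquad f=\frac{k_L(N_c-n_b-n)-k_Vn-g\,\partial_\phi n_b}{1+\partial_nn_b},
$$

$$
n_b=2N_M[(1-\phi)\gamma_a+\phi\gamma_b],\qquad \theta=(1-\phi)Y(\gamma_a)+\phi Y(\gamma_b),\qquad Y(\gamma)=\frac{k_P(1-\gamma^2)}{k_D+k_P(1-\gamma^2)} .
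$$

The preprint of [4] prints the dephosphorylation term with a plus sign, which we have corrected. It does not tabulate the Hill exponent. We take 4, which reproduces the reported loss of stability between $K_a=2.0$ and $2.3\ \mu\mathrm M^{-1}$.

The standard values [4] are:

- $(k_L,k_V,k_Q^0,k_E,k_P,k_D)=(0.24,\,4.8,\,60,\,6,\,30,\,12)\ \mathrm{min}^{-1}$;
- $(K_\star,K_a,K_b)=(1.5,\,2.3,\,0.15)\ \mu\mathrm M^{-1}$ and $(N_c,N_M)=(25,\,10)\ \mu\mathrm M$;
- $\tau=0.2$ min, $D=0.03\ \mathrm{mm^2/min}$, $K=G=8.9$ kPa, $\rho_s=0.75$ and $R=1$ mm.

Property (H1) follows from the formulas. For (H2), note that $\bar f$ is a positive multiple of $25-21n-n_b(n,\bar\phi(n))$. This is positive for $n\le5/21$, since $n_b<20$. For $n\ge5/21$ we use $\bar\phi'=4\bar\phi(1-\bar\phi)/[n(1+K_\star n)]$ and obtain, for both values of $K_a$,

$$
\frac{d}{dn}n_b(n,\bar\phi)\ge-\frac{20(K_a-K_b)}{(1+K_an)(1+K_bn)(1+K_\star n)}>-20 .
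$$

Hence $\bar f$ has exactly one zero, and it is simple. Table 1 verifies (H3) and shows that $0<z\tau<1$.

| $K_a$ | $n^*$ | $\phi^*$ | $g_n$ | $b$ | $\operatorname{tr}J$ | $\det J$ | $\alpha$ | $z$ |
|---|---|---|---|---|---|---|---|---|
| 2.0 | 0.834 | 0.488 | 6.24 | 11.72 | −0.17 | 10.9 | 0.073 | 2.5 |
| 2.3 | 0.817 | 0.479 | 6.32 | 11.51 | 0.95 | 10.5 | 0.082 | 2.1 |

*Table 1. Rounded values at the HSS, in μM and min, obtained by substitution into the formulas above. $J$ is the Jacobian of $(f,g)$.*

### Linear Stability Analysis

Let $A=-\Delta$ with Neumann conditions. For a calcium perturbation $e^{\lambda t}\psi$, elimination of the other fields gives

$$
L(\lambda)\psi=0,\qquad L(\lambda)=\sigma(\lambda)+DA+\frac{Fn^*}{\rho_s}\lambda\,\Theta(\lambda)\mathcal M(\lambda), \tag{7}
$$

where

$$
\sigma=\lambda-f_n-\frac{f_\phi g_n}{\lambda+b},\qquad \Theta=-\frac{\alpha(\lambda+z)}{(\lambda+b)(1+\tau\lambda)},\qquad \mathcal M=B(\lambda+E)^{-1}B^* .
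$$

*Mode $k$* consists of the functions proportional to $e^{ik\vartheta}$, or to $e^{ikqx}$ for plane waves. It is *unstable* if it has an eigenvalue with $\operatorname{Re}\lambda>0$, and *marginal* if it has one with $\operatorname{Re}\lambda=0$. By reflection symmetry, its spectrum is invariant under complex conjugation.

Since $\sigma(0)=-\bar f'(n^*)>0$, the operator $L(0)$ is positive. Thus zero is never an eigenvalue.

For $\operatorname{Re}\lambda\ge0$ the spectral theorem gives $\|\lambda\mathcal M\|\le\|B\|^2$. It also gives $\|\mathcal M\|\le1/M$, because $\mathfrak e(\mathbf a)\ge M\|\nabla\cdot\mathbf a\|^2$. The operator

$$
\Lambda(\lambda)=1-(\lambda+1+DA)^{-1}L(\lambda)
$$

is therefore compact and analytic there, and on mode $k$

$$\|\Lambda(\lambda)\|\le C(1+F)/(1+|\lambda|+k^2).\tag{8}$$

For imaginary $\lambda$ we have $\mathcal N'(e^{\lambda t}\psi)=e^{\lambda t}\Lambda(\lambda)\psi$.

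We use the operator Rouché theorem [15] in the following form. Suppose an analytic family of operators, each the identity plus a compact operator, is deformed continuously in norm and stays invertible on a circle. If it is initially singular somewhere inside the circle, it remains so.

### Topological method

The next lemma is the known obstruction behind the Fuller index and the $S^1$-equivariant degree [13]. A short proof is included in S2.

**Lemma 2.** *Let $V=V_0\oplus\bigoplus_{k\ge1}V_k$ be finite-dimensional. Let the circle group act trivially on the real space $V_0$ and by $e^{ik\vartheta}$ on the complex space $V_k$. Let $\Phi_p$ be equivariant maps from the unit sphere of $V$ to $V\setminus\{0\}$, depending continuously on $p$ in a closed disc $\Sigma$. Suppose that $\Phi_p$ is linear for $p\in\partial\Sigma$, and let $w_k$ be the winding number of $\det(\Phi_p|V_k)$ along $\partial\Sigma$. Then $\sum_k w_k/k=0$.*

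## Results

### Linear stability analysis and dispersion relation

For a plane wave, $\mathcal M^{-1}=M+\eta\lambda+\beta\lambda/(\rho_sq^2)$. Equation (7) then reads

$$
\mathcal D(\lambda,q):=(\sigma+Dq^2)\Big(M+\eta\lambda+\frac{\beta\lambda}{\rho_sq^2}\Big)+\frac{Fn^*}{\rho_s}\lambda\Theta=0 .
$$

Clearing denominators gives the quartic

$$
(\lambda+1/\tau)(\lambda+\mu)P_q(\lambda)=\kappa\lambda(\lambda+z), \tag{9}
$$

with

$$
P_q=\lambda^2+(Dq^2-\operatorname{tr}J)\lambda+\det J+bDq^2,\qquad \mu=\frac{\rho_sMq^2}{\beta+\rho_s\eta q^2},\qquad \kappa=\frac{Fn^*\alpha q^2}{\tau(\beta+\rho_s\eta q^2)} .
$$

Write the left side of (9) as $\lambda^4+a_3\lambda^3+a_2\lambda^2+a_1\lambda+a_0$, and set

$$
H_0=a_1a_2a_3-a_1^2-a_0a_3^2,\qquad H_1=a_1a_3+z(a_2a_3-2a_1),\qquad H_2=z(a_3-z).
$$

**Theorem 1 (plane waves).**

*(a) If $Dq^2>\operatorname{tr}J$, the wavenumber $q$ is stable for $F<F_c(q)$, where*

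$$
F_c(q)=\frac{\tau(\beta+\rho_s\eta q^2)}{n^*\alpha q^2}\,\frac{2H_0}{H_1+\sqrt{H_1^2-4H_0H_2}} . \tag{10}
$$

*For every $F>F_c(q)$ it is unstable and not marginal. If $\operatorname{tr}J<0$, then $F_c$ attains its minimum at a finite nonzero $q$.*

*(b) If $Dq^2\le\operatorname{tr}J$ and $0<z\tau\le1$, the wavenumber is unstable and not marginal for every $F>0$. We then put $F_c(q)=0$.*

*Proof.* (a) Let $y=(a_1-z\kappa)/a_3$ and $h=a_2-\kappa-y-a_0/y$. Since $a_0,a_3>0$, the Routh–Hurwitz criterion gives stability exactly when $y>0$ and $h>0$. An imaginary root occurs exactly when $y>0$ and $h=0$.

On the interval of $\kappa\ge0$ where $y>0$, the function $h$ is concave. It is positive at $\kappa=0$ and tends to $-\infty$ at the other end, so it has exactly one zero. The identity $a_3^2yh=H_2\kappa^2-H_1\kappa+H_0$ gives (10).

Now keep $F$ bounded. As $q\to\infty$, the roots tend to $-1/\tau$, $-M/\eta$, $-b$ and $-\infty$. As $q\to0$ with $\operatorname{tr}J<0$, three roots have stable limits, and the fourth is negative because $a_0>0$. Thus $F_c\to\infty$ in both limits.

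(b) A root $\lambda=i\varpi$ with $\varpi>0$ would satisfy

$$P_q(i\varpi)\cdot\frac{i\varpi+1/\tau}{i\varpi+z}\cdot\frac{i\varpi+\mu}{i\varpi}=\kappa>0 .$$

The three arguments lie in $[-\pi,0]$, $(-\pi/2,0]$ and $(-\pi/2,0)$. Their sum lies in $(-2\pi,0)$, which is impossible. By continuity in the coefficients, the number of unstable roots equals its value for $\kappa=0$ and $Dq^2<\operatorname{tr}J$, namely two. ∎

On the disc, the no-slip condition couples the eigenfunctions of $A$, so one cannot simply insert discrete wavenumbers into (9). In each angular mode, however, the coupling has rank one.

For $m\ge1$ let $x_j$ be the positive zeros of the Bessel derivative $J_m'$. Define

$$
q_j=\frac{x_j}{R},\qquad c_j=\frac{4m^2(m+1)}{x_j^2(x_j^2-m^2)},
$$

$$
G_1=G+\lambda\eta_g,\qquad G_2=\frac{\lambda\eta_s\rho_s}{\rho_g},\qquad G_3=\frac{G_1G_2}{G_1+G_2},
$$

and, with modified Bessel functions $I_m$,

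$$
\xi_m(\lambda)=\frac{(G_1-\lambda\eta_s)^2}{G_1+G_2}+\frac{G_3\,y\,I_m(y)}{2(m+1)\rho_s^2\,I_{m+1}(y)},\qquad y^2=\frac{\lambda\rho_s\beta R^2}{G_3}. \tag{11}
$$

**Theorem 2 (the disc).** *Let $m\ge1$.*

*(a) Let $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$, and $\mathcal D(\lambda,q_j)\ne0$ for all $j$. Then $\lambda$ is an eigenvalue of mode $m$ if and only if*

$$
1+\xi_m(\lambda)\sum_jc_j\frac{\sigma(\lambda)+Dq_j^2}{\mathcal D(\lambda,q_j)}=0. \tag{12}
$$

*(b) Mode $m$ is unstable whenever $F$ exceeds*

$$
F_m=\inf_{\lambda>\max(0,-z)}\frac{\sigma(\lambda)+2m(m+1)D/R^2}{n^*|\Theta(\lambda)|}\Big[2\rho_s\Big(\eta+\frac M\lambda\Big)+\frac{\beta R^2}{m(m+2)}\Big]. \tag{13}
$$

*(c) If some plane wave is unstable, then mode $m$ is unstable for all sufficiently large $R$.*

*(d) For the standard parameters, mode 1 is unstable for $0\le F\le30$ kPa, whatever the drag coefficient and the viscosities.*

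*(e) With the other parameters fixed, the set $\mathcal E$ of couplings $F$ at which some mode $k\ge1$ is marginal has finitely many points in each bounded interval.*

The proof is given in S3–S5.

### Nonlinear waves

**Theorem 3 (instability implies a wave).** *Suppose that mode $m\ge1$ is unstable and that none of the modes $m,2m,3m,\dots$ is marginal. Then (1) and (3) have a rotating wave whose order is a multiple of $m$. In plane geometry they have a nonconstant traveling wave with nonzero speed and spatial period $2\pi/(mq)$.*

*Proof.* We treat the disc. For plane waves, replace rotations by translations throughout.

Let $X$ be the space of real continuous functions on $\bar\Omega$ that are invariant under rotation by $2\pi/m$. For $\nu\in X$ and $\omega\ge0$ put

$$n=n^*+\nu(r,\vartheta+\omega t),\qquad \Psi(\omega,\nu)=\mathcal N[n]|_{t=0}-n^* .$$

We study the family of equations

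$$\nu=s\Psi(\omega,\nu),\qquad 0\le s\le1. \tag{14}$$

By symmetry, (14) is equivalent to

$$
\partial_tn-D\Delta n+n=(1-s)n^*+s\,[\,n_++f(n_+,\phi)-\nabla\cdot(n_+\mathbf w)\,]. \tag{15}
$$

*Step 1: the amplitude is bounded.* Spatial integrals of functions of $n$ do not depend on time. Testing (15) with $n_-=\min(n,0)$ gives

$$D\|\nabla n_-\|^2+\|n_-\|^2=\int[(1-s)n^*+sf(0,\phi)]\,n_-\le0 ,$$

so $n\ge0$. Integration of (15) gives $\int[(1-s)(n^*-n)+sf]=0$, and hence $\int n\le C$ by (H1). Insert $\|n\|_{L^8}\le\|n\|_\infty^{7/8}\|n\|_{L^1}^{1/8}$ into (5) to obtain

$$\|n\|_\infty\le C(1+F)^8. \tag{16}$$

*Step 2: there are no stationary patterns.* If $n$ is independent of time, so are $\phi=\bar\phi(n)$, $T$ and $\mathbf u$. Then $\mathbf w=0$ by (2). Testing (15) with $n-n^*$ gives

$$D\|\nabla n\|^2=\int(n-n^*)\,[(1-s)(n^*-n)+s\bar f(n)] .$$

By (H2), this forces $n=n^*$. Every nonzero solution of (14) therefore has $\omega>0$ and is not radial.

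*Step 3: frequency and order are bounded.* Take a nonzero solution of order $k$, and a time shift $n'$ with $y=n-n'\ne0$. Since $y=s(\mathcal N[n]-\mathcal N[n'])$, estimates (6) and (16) give

$$\|y\|_{C^{1/10}}\le\ell\,\|y\|_\infty,\qquad \ell=C(1+F)^9 .$$

The function $y$ has zero mean over every time interval of length $2\pi/(k\omega)$ and over every centered arc of angle $2\pi/k$. It thus vanishes somewhere on each of them. Consequently $1\le\ell\,(2\pi/k\omega)^{1/10}$ and $1\le\ell\,(2\pi R/k)^{1/10}$, so

$$k\omega\le C(1+F)^{90},\qquad k\le C(1+F)^{90}. \tag{17}$$

*Step 4: reduction to finite dimensions.* Suppose the theorem is false. By Step 2, equation (14) then has only the zero solution at $s=1$.

Choose $\varepsilon_+$ above the bound for $\|\nu\|_\infty$ from (16). Choose $\omega_+$ above the bound (17), and so large that $\|\Lambda(\lambda)\|\le1/2$ for $|\lambda|\ge\omega_+$, $\operatorname{Re}\lambda\ge0$. Let $Q=[0,1]\times[0,\omega_+]$ and

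$$\Sigma=(\partial Q\times[0,\varepsilon_+])\cup(Q\times\{\varepsilon_+\}).$$

This is the surface of a box without its bottom, and hence a topological disc with boundary $\partial Q\times\{0\}$.

For $(s,\omega,\varepsilon)\in\Sigma$ and $\|\nu\|_\infty=1$ define

$$\Phi=\nu-s\,\Psi(\omega,\varepsilon\nu)/\varepsilon ,$$

using the linearization of $\Psi$ at $\varepsilon=0$. By Lemma 1, $\Phi$ is continuous and the values of $\nu-\Phi$ lie in a compact subset of $X$.

The map $\Phi$ has no zero. For $\varepsilon>0$ this follows from Steps 1–3 and our supposition. For $\varepsilon=0$ it acts on mode $k$ as $1-s\Lambda(ik\omega)$, which is injective in every case:

- If $k\omega=0$, the operator $(1-s)(1+DA)+sL(0)$ is positive.
- If $s=0$, the map is the identity.
- If $s=1$ and $k\omega\ne0$, mode $k$ is not marginal.
- If $\omega=\omega_+$ and $k\ne0$, then $\|\Lambda\|\le1/2$.

Compactness now gives $\inf\|\Phi\|_\infty>0$.

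Let $P=\Pi e^{-A/j}$. Here $\Pi$ projects onto the eigenspaces of $A$ below a cutoff, chosen so that $\|(1-\Pi)e^{-A/j}\|_{L^2\to C(\bar\Omega)}\le1/j$. As $j\to\infty$, $P$ tends strongly to the identity in both $X$ and $L^2$.

For large $j$ we may therefore replace $\Psi$ by $P\Psi$ without creating a zero. The new map sends the unit sphere of $V=\Pi X$ into $V\setminus\{0\}$. Lemma 2 gives

$$\sum_kw_k/k=0. \tag{18}$$

*Step 5: the winding numbers have one sign.* For $k\ge1$ let $\delta_k(s,\lambda)$ be the determinant of $1-sP\Lambda(\lambda)$ on $V_k$. It is analytic in $\lambda$, and it is real for real $\lambda$ by reflection symmetry. The number $w_k$ is the winding number of $\delta_k(s,ik\omega)$ along $\partial Q$.

The sides $s=0$ and $\omega=0$ contribute nothing. For $|\lambda|\ge\omega_+$, the power series defines a logarithm of $\delta_k$ that is real for real $\lambda$ and vanishes at $s=0$. The side $\omega=\omega_+$ thus contributes the change of $\arg\delta_k(1,\lambda)$ along the quarter circle from $ik\omega_+$ to $k\omega_+$.

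Together with the side $s=1$, this is the upper half of the clockwise boundary of a half-disc. By the argument principle,

$$w_k=-N_k/2,$$

where $N_k\ge0$ counts the zeros of $\delta_k(1,\cdot)$ with $\operatorname{Re}\lambda>0$.

Finally, $P\Lambda\to\Lambda$ in operator norm, locally uniformly in $\lambda$. Apply the Rouché theorem on a small circle around an unstable eigenvalue of mode $m$. It gives $N_m>0$ for large $j$, which contradicts (18). ∎

**Corollary 4.**

*(a) In either case of Theorem 1, a traveling wave of spatial period $2\pi/q$ exists for every $F>F_c(q)$ other than $F_c(2q),F_c(3q),\dots$*

*(b) Let $F\notin\mathcal E$. The disc carries a rotating wave with $m$-fold symmetry if $F>F_m$. It also does so if $F>F_c(q)$ for some $q$ and $R$ is sufficiently large.*

*(c) For the standard parameters and every $\beta>0$, a rotating wave exists for all but finitely many $F\in[0,30\ \mathrm{kPa}]$.*

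*(d) For fixed $R$ and large $F\notin\mathcal E$, there are at least $c\sqrt F/\log F$ rotating waves of pairwise different orders.*

*Proof.* Parts (a)–(c) combine Theorem 3 with Theorems 1 and 2.

For (d), fixing $\lambda$ in (13) gives $F_m\le Cm^2$. Each $m\le m_0=\lfloor c\sqrt F\rfloor$ therefore divides the order of some wave. The product of the distinct orders is a multiple of $\operatorname{lcm}(1,\dots,m_0)$, which is at least $e^{cm_0}$ by Chebyshev's estimate. Each factor is at most $C(1+F)^{90}$ by (17), and the count follows. ∎

For the Smith–Saldana kinetics and $F>0$, these waves are always visible in the dilatation $\nabla\cdot\mathbf u$, which represents the droplet height in [4]. Indeed, $\mathcal M(ik\omega)$ is injective on each mode $k\ne0$, so a steady dilatation would make $\theta$ steady. Since $\theta$ is strictly decreasing in $n$, the fraction $\phi$ would then solve a scalar autonomous equation at each point. Such an equation has no nonconstant periodic solution, so $\phi$ and $n$ would be steady too.

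## Discussion

We have shown that linear instability of a nonradial mode forces a nonlinear wave in the active poroelastic model, marginal couplings apart. The proof keeps both viscosities, the no-slip boundary and the full nonlinear kinetics. It covers stable kinetics, where the instability is mechanical in origin, as well as autonomous calcium oscillations.

For the standard kinetics, Corollary 4(a) gives plane traveling waves of every period above about 1.12 mm, for every drag coefficient and every nonmarginal $F>0$. Corollary 4(c) includes the range 18–22 kPa in which the traveling, standing and spiral patterns displayed in [4] were computed.

The results have several limits. They do not decide which waves are stable or whether their fronts are curled, and the order of a wave may be a proper multiple of $m$. For $R=1$ mm and couplings between 30 kPa and $F_1$, existence is reduced to finding an unstable root of (12), which we have not evaluated. At very large $F$ the theorems remain true of the equations, but the strains may exceed the range of linear elasticity.

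Standing waves and antiphase oscillations far from onset remain open. A slowly rotating wave is close to a stationary state, which is what makes Step 2 sufficient. A standing wave of long period need not be, so a different bound on its period is required.

## Supplementary material

### S1. Proof of Lemma 1

By (H1), the equation for $\phi$ preserves $[0,1]$ and contracts at a uniform rate. Its solution on the whole time axis is therefore unique, and two inputs give

$$|\phi-\phi'|(t)\le C\int_0^\infty e^{-cs}|n-n'|(t-s)\,ds .$$

The fields $T$ and $\mathbf u$ follow by convolution with $e^{-s/\tau}$ and $e^{-sE}$. Since $\theta$ is bounded and Lipschitz, and $H^1\subset L^8$, we have at all times

$$\|\mathbf w\|_{L^8}\le CF,\qquad \|\mathbf w-\mathbf w'\|_{L^8}\le CF\|n-n'\|_\infty . \tag{19}$$

Write the right side of (4) as $h-\nabla\cdot\mathbf j$, and put $A_1=1+DA$. Then

$$y(t)=\int_0^\infty e^{-sA_1}(h-\nabla\cdot\mathbf j)(t-s)\,ds .$$

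We use the standard $L^4$ estimates for the heat semigroup [16]:

$$\|A_1^ae^{-sA_1}\|\le Cs^{-a}e^{-s/2},\qquad \|e^{-sA_1}\nabla\cdot\mathbf j\|\le Cs^{-1/2}e^{-s/2}\|\mathbf j\| .$$

The second is dual to the gradient estimate. Together they bound $A_1^ay(t)$ for every $a<1/2$.

In two dimensions the domain of $A_1^{3/8}$ embeds in $C^{1/10}(\bar\Omega)$. In that domain, $y(t+\delta)-y(t)$ is the sum of $(e^{-\delta A_1}-1)y(t)$ and an integral over $0<s<\delta$. The first term is $O(\delta^{1/10})$ because $3/8+1/10<1/2$, and the second is $O(\delta^{1/8})$. Hence

$$\|y\|_{C^{1/10}}\le C\sup_t\big(\|h\|_{L^4}+\|\mathbf j\|_{L^4}\big).$$

With (19) and Hölder's inequality, this gives (5) and (6). Taylor expansion in the same estimates gives the quadratic remainder. All memory kernels are integrable and decay exponentially, so dominated convergence gives the last assertion. ∎

### S2. Proof of Lemma 2

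Extend each $\Phi_p$ homogeneously to $V$. Glue a second disc to $\Sigma$ to form a sphere $S^2$. The linear maps on $\partial\Sigma$ are the transition functions of an equivariant vector bundle $W=W_0\oplus W_+$ over $S^2$, where $W_0$ is the fixed part.

The maps $\Phi_p$ on $\Sigma$ and the identity on the second disc define an equivariant fiber map $S^2\times V\to W$. It sends nonzero vectors to nonzero vectors and has degree one on each fiber. It therefore pulls back the Thom class to the Thom class in equivariant cohomology. The same holds for its restriction $S^2\times V_0\to W_0$.

The Thom class of $W$ restricts on $W_0$ to the Thom class of $W_0$ times the Euler class of $W_+$. By the Thom isomorphism, $W_+$ thus has the same equivariant Euler class as $S^2\times\bigoplus_{k\ge1}V_k$.

The summand of weight $k$ has Chern number $w_k$, up to a common sign. In $H^*(S^2\times\mathbb{CP}^\infty)=\mathbb Z[x,y]/(y^2)$, with $d_k=\dim_{\mathbb C}V_k\ge1$, the equality of Euler classes reads

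$$\prod_k(kx)^{d_k-1}(kx+w_ky)=\prod_k(kx)^{d_k}.$$

The coefficient of $y$ gives the claim. ∎

### S3. Mechanical response of the disc: Theorem 2(a)

Harmonic dilatations play a special role in a clamped disc, as is known from the Cosserat spectrum [17]. Let $\chi$ be $r^me^{im\vartheta}$ normalized in $L^2$. For $\lambda>0$ and $h$ in mode $m$,

$$\langle\mathcal M^{-1}h,h\rangle=\min\{\lambda\mathfrak d(\mathbf a)+\mathfrak e(\mathbf a):\ \nabla\cdot\mathbf a=h\}.$$

A vector field of this mode with zero normal component is determined by its divergence and curl, which can be prescribed freely in $L^2$. Integrate by parts, using $(-\partial_y,\partial_x)\bar\chi=i\nabla\bar\chi$. This shows that the tangential component also vanishes exactly when

$$\langle\operatorname{curl}\mathbf a,\chi\rangle=i\langle\nabla\cdot\mathbf a,\chi\rangle .$$

Put $\zeta_g=\operatorname{curl}\mathbf a$, $\zeta_s=\operatorname{curl}\mathbf v$ and $\zeta=\zeta_s-\zeta_g$. Let $A_D$ be $-\Delta$ with Dirichlet conditions. We use $\|\nabla\mathbf a\|^2=\|\nabla\cdot\mathbf a\|^2+\|\operatorname{curl}\mathbf a\|^2$ and the Helmholtz decomposition of $\mathbf v-\mathbf a$. The quantity to be minimized over $\mathbf a$ and $\mathbf v$ becomes

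$$
\Big\langle\Big(M+\eta\lambda+\frac{\beta\lambda}{\rho_s}A^{-1}\Big)h,h\Big\rangle+(G_1+G_2)\|\tilde\zeta\|^2+\langle O\zeta,\zeta\rangle ,
$$

where $\tilde\zeta=(G_1\zeta_g+G_2\zeta_s)/(G_1+G_2)$ and $O=G_3+\lambda\rho_s\beta A_D^{-1}$. The two no-slip constraints are

$$\langle\tilde\zeta,\chi\rangle=i\langle h,\chi\rangle\frac{G_1-\lambda\eta_s}{G_1+G_2},\qquad \langle\zeta,\chi\rangle=-\frac{i\langle h,\chi\rangle}{\rho_s}.$$

The last two terms of the functional therefore have the minimum

$$|\langle h,\chi\rangle|^2\Big[\frac{(G_1-\lambda\eta_s)^2}{G_1+G_2}+\frac1{\rho_s^2\langle O^{-1}\chi,\chi\rangle}\Big].$$

The function $O^{-1}\chi$ solves $\Delta\zeta=(y/R)^2\zeta$ and equals $\chi/G_3$ on the boundary. Consequently

$$\langle O^{-1}\chi,\chi\rangle=\frac{2(m+1)I_{m+1}(y)}{G_3\,y\,I_m(y)},$$

and the bracket equals $\xi_m$. Thus

$$\mathcal M^{-1}=M+\eta\lambda+\frac{\beta\lambda}{\rho_s}A^{-1}+\xi_m\langle\cdot,\chi\rangle\chi .$$

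This identity extends analytically to $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, where $\operatorname{Re}y^2>0$.

Expand $h=\mathcal M\psi$ in the normalized eigenfunctions $J_m(q_jr)e^{im\vartheta}$. Equation (7) becomes

$$\mathcal D(\lambda,q_j)h_j+\xi_m(\sigma+Dq_j^2)\,\chi_j\langle h,\chi\rangle=0 . \tag{20}$$

The integrals

$$\int_0^1r^{m+1}J_m(x_jr)\,dr=\frac{mJ_m(x_j)}{x_j^2},\qquad \int_0^1rJ_m(x_jr)^2dr=\frac12\Big(1-\frac{m^2}{x_j^2}\Big)J_m(x_j)^2$$

give $|\chi_j|^2=c_j$. Solving (20) for $h_j$ and pairing with $\chi$ yields (12). ∎

### S4. Unstable modes: Theorem 2(b)–(d)

*(b)* For real $\lambda>0$, the operator $L(\lambda)$ is self-adjoint, and every nonzero $\mathbf a\in H$ satisfies

$$\langle\lambda\mathcal M\psi,\psi\rangle\ge\frac{|\langle\psi,\nabla\cdot\mathbf a\rangle|^2}{\mathfrak d(\mathbf a)+\mathfrak e(\mathbf a)/\lambda}.$$

The choice $\mathbf v=-(\rho_g/\rho_s)\mathbf a$ bounds the denominator by $(\eta+M/\lambda)\|\nabla\mathbf a\|^2+(\beta/\rho_s)\|\mathbf a\|^2$.

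On the unit disc take $\psi=r^m\cos m\vartheta$ and $\mathbf a=(1-r^2)\nabla\psi$. Then

$$
\|\psi\|^2=\frac{\pi}{2(m+1)},\qquad\|\nabla\psi\|^2=\pi m,\qquad|\langle\psi,\nabla\cdot\mathbf a\rangle|=\frac{\pi m}{m+1},
$$

$$
\|\nabla\mathbf a\|^2=\frac{4\pi m^2}{m+1},\qquad\|\mathbf a\|^2=\frac{2\pi m}{(m+1)(m+2)} .
$$

After rescaling to radius $R$, the quotient $\langle\lambda\mathcal M\psi,\psi\rangle/(\rho_s\|\psi\|^2)$ is at least the reciprocal of the square bracket in (13). Since $\Theta<0$ in the range of (13), $F>F_m$ makes the lowest eigenvalue of $L(\lambda)$ on mode $m$ negative for some $\lambda>0$. That eigenvalue is positive at $\lambda=0$, so it vanishes in between.

*(c)* The unstable roots of (9) form an infinite set as $q$ varies. Indeed, instability is an open condition in $q$, and each $\lambda$ is a root for at most two $q>0$.

Only finitely many of these points are multiple roots for some $q$. To see this, consider a factor of (9) that is repeated for all $q$. It must be linear, because just one root diverges as $q\to\infty$. Its root is then real, never zero, and negative for large $q$, so it is always negative. All other coincidences of roots occur at the finitely many zeros of a discriminant.

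We can thus choose a closed disc $U$ in the right half-plane, centered at a root for some $q_0$, that contains no multiple root and no zero of $\sigma$. For $q$ outside a compact interval $I\subset(0,\infty)$, we have $|(\sigma+Dq^2)/\mathcal D|=O(q^2)$ on $U$. Since $\sum c_jq_j^2=\|\nabla\chi\|^2=O(R^{-2})$, these $q_j$ contribute $O(R^{-2})$ to the sum in (12).

There are $O(R)$ indices with $q_j\in I$, each with $c_j=O(R^{-4})$. Choose a circle concentric with $U$, of radius between one quarter and one half of that of $U$, whose distance from their roots is at least of order $1/R$. The roots in $U$ are simple, so $1/\mathcal D=O(R)$ on this circle. These indices also contribute $O(R^{-2})$.

Since $\xi_m=O(R)$, the left side of (12) is $1+O(1/R)$ on the circle. After division by $(M+\eta\lambda)Dq_j^2$, the operator in (20) is the identity plus a compact operator. It stays invertible on the circle as $\xi_m$ is scaled to zero. At $\xi_m=0$ it is singular inside, because some $q_j$ lies within $O(1/R)$ of $q_0$. The Rouché theorem gives the unstable eigenvalue.

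*(d)* Here $x_1\approx1.841$ and $x_2\approx5.331$, so $Dq_1^2\approx0.102$ and $D(q_2^2-q_1^2)>0.75$. By Table 1, allowing for rounding, $P_{q_1}$ has a root $\lambda_1$ with

$$0.41\le\operatorname{Re}\lambda_1\le0.44,\qquad 3.37\le\operatorname{Im}\lambda_1\le3.41 .$$

The circle $|\lambda-\lambda_1|=0.4$ lies in the right half-plane. On it, $2.5<|P_{q_1}|<2.9$. For $j\ge2$,

$$|P_{q_j}|\ge0.75\,|\lambda+b|-2.9>5 .$$

Also $|\lambda|\le3.84$, $|\lambda+z|\le4.72$ and $|1+\tau\lambda|\ge1.19$ on the circle.

At $F=0$, the operator $(\lambda+b)L$ is diagonal with entries $P_{q_j}$. By $\|\mathcal M\|\le1/M$, the mechanical term changes it in norm by at most

$$\frac{Fn^*\alpha\,|\lambda|\,|\lambda+z|}{\rho_sM\,|1+\tau\lambda|}\le\frac{30\cdot0.82\cdot0.083\cdot3.84\cdot4.72}{0.75\cdot17.8\cdot1.19}<2.4 .$$

Thus $L$ stays invertible on the circle, and an eigenvalue remains inside it. ∎

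### S5. Marginal couplings: Theorem 2(e)

For bounded $F$, estimate (8) and the positivity of $L(0)$ confine marginal eigenvalues to finitely many modes. They also confine $|\operatorname{Im}\lambda|$ to a compact subset of $(0,\infty)$.

Fix one such mode $k\ge1$. For $\psi\ne0$ in it,

$$\langle\lambda\mathcal M\psi,\psi\rangle=\int\frac{\lambda}{\lambda+\mu}\,d\pi_\psi(\mu), \tag{21}$$

where $\pi_\psi$ is a nonzero positive measure on the spectrum of $E$.

Allow complex $F$. Let $Z$ be the set of $(\lambda,F)$ with $\operatorname{Im}\lambda>0$ for which both $L(\lambda)$ and $L(-\lambda)$ are singular on this mode. These are analytic Fredholm families, so $Z$ is an analytic set. Every marginal coupling gives a point of $Z$.

Infinitely many marginal couplings in a bounded interval would thus produce an irreducible component $Z_1$ of positive dimension through a point $(i\varpi,F_0)$ with $\varpi>0$. We rule this out in three steps.

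First, $Z$ is empty over a neighborhood of $\lambda=i\epsilon$ for small $\epsilon>0$. Pair (7) with $\psi$, and use (21) together with $\sigma(0)>0$ and $\Theta(0)\ne0$. This confines $F$ to a narrow sector around one imaginary half-axis. The condition at $-\lambda$ confines $F$ to the opposite sector. In particular, $Z_1$ is a curve.

Second, $Z_1$ is not the line $\lambda=i\varpi$. On that line (21) has positive real part. Choose $F$ so that $F\Theta=\pm i$, with the sign of $\operatorname{Im}\sigma$ if this is nonzero. Then $\operatorname{Im}\langle L\psi,\psi\rangle\ne0$ for every $\psi\ne0$, so this point of the line is not in $Z$.

Third, we use a classical argument of Hartogs. Remove from the upper half-plane the discrete set where $L$ is singular at $F=0$. On the remaining connected set define

$$u(\lambda)=\sup\{-\log|F|:\ (\lambda,F)\in Z_1\},$$

with $u=-\infty$ where the fiber is empty. This function is upper semicontinuous and not identically $-\infty$.

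Near a point where the supremum is attained, $Z_1$ is the zero set of a Weierstrass polynomial $W(\lambda,F)$ of some degree $l$. The function $-l^{-1}\log|W(\lambda,0)|$ is harmonic, lies below $u$, and equals $u$ at that point. Hence $u$ is subharmonic.

By the first step, $u=-\infty$ on an open set. This is impossible for a subharmonic function that is not identically $-\infty$. ∎
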